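\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Cumulants of lacunary sums with transcendental ratio limit:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sums $S_n(\omega)=\sum_{k=1}^n\cos(2\pi a_k\omega)$, $\omega\in[0,1]$, for integers $a_k$ whose ratios $a_{k+1}/a_k$ tend to a limit $\eta>1$. Aistleitner, Kabluchko and Prochno proved that if $\eta$ is transcendental, then each cumulant of $S_n$ stays within a bounded distance of the corresponding cumulant of a sum of $n$ independent arcsine variables. We give a self-contained proof of this theorem in two short steps. One passage to the limit shows that large indices do not occur in short linear relations among the $a_k$. Consequently, all but the first few summands can be made independent without changing the moments up to a given order. The first step also applies to algebraic $\eta$. It leads to a short proof of the same authors' theorem that the cumulants are eventually linear for recursive sequences with an irreducible characteristic polynomial and a dominant root.
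\bigskip

\noindent\textbf{Subjectclass:} Primary 42A55; Secondary 11B37, 11D45, 60E10
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

A sequence $(a_k)_{k\ge1}$ of positive integers is called lacunary if $\inf_k a_{k+1}/a_k>1$. With such a sequence, and indeed with any sequence of integers, one associates the trigonometric sums
\[
S_n(\omega):=\sum_{k=1}^n\cos(2\pi a_k\omega),\qquad \omega\in[0,1],\quad n\in\N.
\]
Throughout, $U,U_1,U_2,\dots$ denote independent random variables, each uniform on $[0,1]$, and we identify $S_n$ with the random variable $S_n(U)$. Its summands are all functions of the single variable $U$. Nevertheless, in the lacunary case they obey the central limit theorem (Salem and Zygmund \cite{SZ}) and the law of the iterated logarithm (Erd\H os and G\'al \cite{EG}) just as independent summands would; the survey \cite{ABT} describes this theory. At the scale of large deviations, growth conditions of this kind no longer decide the outcome. Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{AGKPR} found that the arithmetic of the frequencies then matters; see also \cite{AFHM}. Aistleitner, Kabluchko and Prochno \cite{AKP} went on to study this phenomenon for cumulants, and our aim is to simplify the proof of their main theorem.

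The cumulants $\kappa_m(X)$ of a bounded random variable $X$ are the coefficients in the expansion
\[
\log\E\big[e^{tX}\big]=\sum_{m\ge1}\kappa_m(X)\frac{t^m}{m!}
\]
near $t=0$. Two properties can be read off from this definition: $\kappa_m(X)$ is determined by $\E[X],\dots,\E[X^m]$, and it is additive over independent summands. The natural benchmark for $S_n$ is the independent model $\sum_{k=1}^n\cos(2\pi U_k)$. Its $m$-th cumulant is $n\widetilde\kappa_m$, where
\[
\widetilde\kappa_m:=\kappa_m\big(\cos(2\pi U)\big)
\]
is the $m$-th cumulant of the arcsine law on $(-1,1)$.

\subsection{Sequences with transcendental ratio limit}

The following is the main theorem of \cite{AKP}. We state it with the exact identity at which the proof in \cite{AKP} also arrives, and we omit the assumption that the sequence is increasing.

\begin{theorem}[Transcendental ratio limit]\label{th1}
Suppose that the integers $a_1,a_2,\dots$ satisfy $a_{k+1}/a_k\to\eta$, where $\eta>1$ is transcendental. Then for every $m\in\N$ there is an $\ell\in\N$ such that
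\begin{equation}\label{eq:exact}
\kappa_m(S_n)=\kappa_m(S_\ell)+(n-\ell)\,\widetilde\kappa_m\qquad\text{for all }n\ge\ell.
\end{equation}
Hence $\kappa_m(S_n)-n\widetilde\kappa_m=\mathcal O(1)$ and $\kappa_m(S_n)/n\to\widetilde\kappa_m$ as $n\to\infty$.
\end{theorem}

The only earlier proof that we know of is the one in \cite[Sections 2 and 3]{AKP}. It begins with a uniform lower bound for a class of sparse polynomials in several variables, obtained by induction and a distinction between large and small gaps in the exponents. A second analysis of gaps shows that the mixed moments of $S_\ell$ and $S_n-S_\ell$ factorize, and a third lemma identifies the moments of $S_n-S_\ell$.

From that proof we retain the idea of cutting the sum at an index $\ell$ and comparing moments. We divide a linear relation among the $a_k$ by its \emph{largest} frequency and pass to the limit, which makes the lower bound, the induction and both analyses of gaps unnecessary. The two moment lemmas are then replaced by a single comparison, made for one exponential at a time.

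Limit arguments for linear equations in sparse sequences are known in model theory. Closest to our Lemma~\ref{lem} is a result of Lambotte and Point \cite[Section 1]{LP}. For increasing sequences as in Theorems~\ref{th1} and~\ref{th2}, they show by extracting subsequences that the indices in a solution without vanishing subsums are a bounded distance apart. Conant \cite{Conant} has a related estimate. Lemma~\ref{lem} is a variant of the result of Lambotte and Point, and the underlying idea is not ours. Our proof of it is shorter because it takes limits of coefficient sequences instead of tuples of indices, so that neither clusters of indices nor vanishing subsums have to be tracked. No result of \cite{AKP,Conant,LP} is assumed below.

\subsection{Recursive sequences with a dominant root}

For algebraic $\eta$ the conclusion of Theorem~\ref{th1} can fail. An explicit computation in \cite{AKP}, which we do not revisit, shows that $\kappa_6(S_n)$ is of order $n^2$ when $a_k=2^k+1$. On the other hand, the third theorem of \cite{AKP} gives eventual linearity for a class of sequences that contains $(2^k)_{k\ge1}$ and the Fibonacci numbers. Lemma~\ref{lem} yields this theorem as well, and we record in addition that the slope depends only on the ratio limit.

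\begin{theorem}[Recursive sequences]\label{th2}
Let $\lambda_1,\dots,\lambda_s$ be the roots of an irreducible polynomial $P\in\Z[z]$ of degree $s$. Assume that $\eta:=\lambda_1$ is real and that $\eta>\max\{1,|\lambda_2|,\dots,|\lambda_s|\}$. Suppose that the numbers
\[
a_k=\gamma_1\lambda_1^k+\dots+\gamma_s\lambda_s^k,\qquad k\in\N,
\]
are positive integers, where $\gamma_1,\dots,\gamma_s\in\mathbb C$ and $\gamma_1\ne0$. Then for every $m\in\N$ there are integers $w_m$ and $v_m$ such that
\[
\kappa_m(S_n)=2^{-m}(w_mn+v_m)\qquad\text{for all sufficiently large }n.
\]
Moreover, $w_m$ depends only on $m$ and $\eta$.
\end{theorem}

The proof of Theorem~\ref{th1} is contained in Sections~\ref{sec:prep} and~\ref{sec:th1}, and Theorem~\ref{th2} is proved in Section~\ref{sec:th2}. Since we argue by compactness, we obtain no numerical value for the index from which the formulas hold. For Theorem~\ref{th2}, the longer argument in \cite{AKP} does allow one to compute such a value.

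\subsection{Open problems}

Problem~1 of \cite{AKP} asks whether every $\eta>1$ is the ratio limit of some lacunary sequence whose cumulants behave like those of the independent model. Example~\ref{ex} below shows that the answer is yes. Our method keeps the order $m$ fixed, and so it does not reach the following conjecture from \cite{AGKPR}, which is repeated as Problem~3 in \cite{AKP}.

\begin{problem}
Show that, for a lacunary sequence with transcendental ratio limit, $S_n/n$ satisfies a large deviation principle whose rate function is that of the independent model.
\end{problem}

\section{Preparations for the proof of Theorem~\ref{th1}}\label{sec:prep}

By a \emph{relation} we mean a non-zero, finitely supported sequence of integers $(b_k)_{k\ge1}$ with $\sum_kb_ka_k=0$. Its \emph{weight} is $\sum_k|b_k|$, and its \emph{top index} is the largest $n$ with $b_n\ne0$.

\begin{lemma}\label{lem}
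Suppose that $a_{k+1}/a_k\to\eta\in(1,\infty)$, and let $m\in\N$. Then there is an $\ell\in\N$ such that every relation of weight at most $m$ and with top index $n>\ell$ satisfies
\begin{equation}\label{eq:top}
b_n+b_{n-1}\eta^{-1}+\dots+b_{n-d}\,\eta^{-d}=0\qquad\text{for some }d\in\{0,\dots,\ell\}.
\end{equation}
\end{lemma}

\begin{proof}
For each fixed $j$ we have $a_{n-j}/a_n\to\eta^{-j}$ as $n\to\infty$. Fix $q\in(1,\eta)$. The sequence $|a_k|q^{-k}$ is eventually increasing and tends to infinity. Hence, once $n$ is large, $|a_{n-j}/a_n|\le q^{-j}$ for all $0\le j<n$.

Assume that for every $\ell$ there is a counterexample, with top index $n_\ell>\ell$. List its coefficients from the top index downwards as $c_0^{(\ell)},c_1^{(\ell)},\dots$, and continue the list with zeros. These are integers in $[-m,m]$. By a diagonal argument there is a subsequence of $\ell$'s along which, for each $j$, the number $c_j^{(\ell)}$ is eventually equal to some integer $c_j$. Every partial sum of $\sum_j|c_j|$ is at most $m$, so there is a $d$ with $c_j=0$ for all $j>d$. Along the subsequence, dominated convergence with the majorant $mq^{-j}$ gives
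\[
0=\sum_{j=0}^{n_\ell-1}c_j^{(\ell)}\,\frac{a_{n_\ell-j}}{a_{n_\ell}}
\;\longrightarrow\;\sum_{j=0}^{d}c_j\eta^{-j}.
\]
Thus the last sum is zero. For large $\ell$ in the subsequence we have $\ell\ge d$ and $c_j^{(\ell)}=c_j$ for all $j\le d$. The $\ell$-th counterexample therefore satisfies \eqref{eq:top}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:th1}

Fix $m$ and take $\ell$ from Lemma~\ref{lem}. Since $\eta$ is transcendental, \eqref{eq:top} cannot hold with $b_n\neq0$. Therefore
\begin{equation}\label{eq:none}
\text{every relation of weight at most $m$ has top index at most $\ell$.}
\end{equation}
Let $n\ge\ell$, and consider the random vectors
\[
V:=(a_1U,\dots,a_nU)\qquad\text{and}\qquad W:=(a_1U,\dots,a_\ell U,\,U_{\ell+1},\dots,U_n).
\]
For $b\in\Z^n$, orthogonality and independence give
\[
\E\big[e^{2\pi i\,b\cdot V}\big]=\mathbf 1\Big(\sum_{k=1}^nb_ka_k=0\Big),
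\qquad
\E\big[e^{2\pi i\,b\cdot W}\big]=\mathbf 1\Big(\sum_{k=1}^nb_ka_k=0\text{ and }b_k=0\text{ for }k>\ell\Big).
\]
By \eqref{eq:none}, these two expectations agree whenever $\sum_k|b_k|\le m$.

Now put $F(x):=\sum_{k=1}^n\cos(2\pi x_k)=\frac12\sum_{k=1}^n(e^{2\pi ix_k}+e^{-2\pi ix_k})$. For $1\le p\le m$, the power $F(x)^p$ is a linear combination of exponentials $e^{2\pi i\,b\cdot x}$ with $\sum_k|b_k|\le m$. So $F(V)$ and $F(W)$ have the same first $m$ moments, and hence the same $m$-th cumulant. But $F(V)=S_n$, whereas
\[
F(W)=S_\ell+\cos(2\pi U_{\ell+1})+\dots+\cos(2\pi U_n)
\]
is a sum of independent terms, with $m$-th cumulant $\kappa_m(S_\ell)+(n-\ell)\widetilde\kappa_m$. This proves \eqref{eq:exact}. \qed

\begin{example}\label{ex}
The argument used nothing about the sequence except \eqref{eq:none}. This property can be arranged for any ratio limit $\eta>1$ by a greedy choice, as in the construction of Sidon sets by Mian and Chowla \cite{MC}. Put $a_0:=0$, and let $a_n$ be the least integer exceeding $\max\{\eta^n,a_{n-1}\}$ that creates no relation with top index $n$ and weight at most $\sqrt n$. There are at most $M_n:=(2n+1)^{\sqrt n}$ coefficient vectors to consider, and each rules out at most one value of $a_n$. By induction, $\eta^n<a_n\le\eta^n+n(M_n+1)$. So $(a_n)_{n\ge1}$ is strictly increasing with $a_n/\eta^n\to1$, and hence lacunary with ratio limit $\eta$. For every $m$ it satisfies \eqref{eq:none}, and therefore \eqref{eq:exact}, with $\ell=m^2$.
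\end{example}

\section{Proof of Theorem~\ref{th2}}\label{sec:th2}

As in \cite[Section 6]{AKP}, we discard tuples of indices with a large gap and use shift invariance for the others. Lemma~\ref{lem} takes the place of the estimates made there, and the vanishing of joint cumulants under independence takes the place of the calculations in the partition lattice in \cite[Section 5]{AKP}.

We need three standard properties of the joint cumulant $\kappa(Y_1,\dots,Y_m)$ of bounded random variables; see \cite[Sections 3.1 and 3.2]{PT}.
\begin{itemize}
\item[(a)] It is multilinear, and $\kappa(Y,\dots,Y)=\kappa_m(Y)$.
\item[(b)] It is a universal polynomial with integer coefficients in the mixed moments $\E\big[\prod_{r\in B}Y_r\big]$, where $B\subseteq\{1,\dots,m\}$.
\item[(c)] It vanishes if $Y_1,\dots,Y_m$ can be divided into two non-empty groups that are independent of each other.
\end{itemize}
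For the variables $X_k:=\cos(2\pi a_kU)$, orthogonality gives
\begin{equation}\label{eq:mixed}
\E\Big[\prod_{r\in B}X_{k_r}\Big]=2^{-|B|}\,\#\Big\{\varepsilon\in\{\pm1\}^B:\ \sum_{r\in B}\varepsilon_ra_{k_r}=0\Big\}.
\end{equation}
An integer polynomial that vanishes at $\eta$ is divisible by $P$ in $\mathbb Q[z]$, and so it vanishes at every $\lambda_i$. Consequently, for finitely supported integer sequences $(b_k)_{k\ge1}$,
\begin{equation}\label{eq:transfer}
\sum_kb_k\eta^k=0\qquad\text{implies}\qquad\sum_kb_ka_k=0.
\end{equation}
Since $\eta$ is dominant and $\gamma_1\ne0$, we have $a_{k+1}/a_k\to\eta$. Fix $m$ and take $\ell$ from Lemma~\ref{lem}.

\medskip\noindent
\textit{Step 1: If $t\in\N$ and a relation of weight at most $m$ has $b_k=0$ for $t<k\le t+\ell$, then $\sum_{k\le t}b_ka_k=0$.}

This is clear if the top index $n$ is at most $t$. Otherwise $n>t+\ell$. Lemma~\ref{lem} and \eqref{eq:transfer} then give $b_na_n+\dots+b_{n-d}a_{n-d}=0$ for some $d\le\ell$. Replace $b_n,\dots,b_{n-d}$ by zeros. This lowers the weight and preserves the equation $\sum_kb_ka_k=0$. As $n-d>t$, it does not alter $b_1,\dots,b_t$. After finitely many repetitions no non-zero coefficient beyond $t$ is left, and the claim follows.

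\medskip\noindent
\textit{Step 2: If $\max_rk_r-\min_rk_r>m\ell$, then $\kappa(X_{k_1},\dots,X_{k_m})=0$.}

There is a $t$ such that the interval $(t,t+\ell]$ contains none of the $k_r$, while some of them lie on each side of it. Collect equal indices and apply Step~1. It follows that a signed sum in \eqref{eq:mixed} vanishes if and only if its parts with $k_r\le t$ and with $k_r>t$ both vanish. Hence no mixed moment changes if we replace $U$ by an independent copy in all $X_{k_r}$ with $k_r>t$. By (b) the joint cumulant does not change either, and by (c) it is zero.

\medskip\noindent
\textit{Step 3: The increments of $\kappa_m(S_n)$ are eventually constant.}

Fix any integer $L\ge m\ell$. By (a) and Step~2, for $n>L$ we have
\begin{equation}\label{eq:increment}
\kappa_m(S_n)-\kappa_m(S_{n-1})=\sum_{\substack{0\le j_1,\dots,j_m\le L\\ \min_rj_r=0}}\kappa(X_{n-j_1},\dots,X_{n-j_m}).
\end{equation}
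By (b) and \eqref{eq:mixed}, the right-hand side is determined by which of the finitely many sums $\sum_{r\in B}\varepsilon_ra_{n-j_r}$ vanish. After division by $a_n$, such a sum converges to $\sum_{r\in B}\varepsilon_r\eta^{-j_r}$. If this limit is non-zero, then the sum is non-zero for all large $n$. If the limit is zero, then the sum is zero for all $n>L$ by \eqref{eq:transfer}. Thus \eqref{eq:increment} is eventually equal to a constant determined by $m$, $\eta$ and $L$. Any two sequences with the same $\eta$ admit a common $L$, so the constant depends only on $m$ and $\eta$.

Finally, the mixed moments of the variables $2X_k$ are integers by \eqref{eq:mixed}. By (a) and (b), $2^m\kappa_m(S_n)$ is therefore an integer for every $n$. An eventually linear sequence of integers has integer slope and integer intercept, and the theorem follows. \qed

\end{document}
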